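\documentclass[prd,onecolumn,eqsecnum,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Average Cluster Numbers on Lattice Strips of Arbitrary Width and an
Unphysical Critical Point of Bond Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Chang and Shrock proved that the average cluster number $\langle k\rangle$
for bond percolation on an infinite-length lattice strip is a rational
function of the bond probability $p$, and calculated it for widths up to
five. We obtain exact results on these functions for arbitrary width. For
square-lattice, honeycomb-lattice, and free triangular-lattice strips, we
prove that $\langle k\rangle=-p+O(1)$ at large $p$ and that all poles are
algebraic units. For periodic square-lattice strips of every even width
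$L$, we evaluate $\langle k\rangle$ exactly at $p_*=(1-\sqrt3)/2$, by an
identity that relates it to critical percolation at half the width. We
prove that this value is $7/2-\sqrt3+\sqrt3/(6L^2)+o(L^{-2})$. It follows
that the cluster numbers are unbounded, as $L\to\infty$, on every complex
domain containing $0$ and $p_*$. The infinite-width limit thus has an
unphysical singularity at a distance of at most $0.3660\ldots$ from the
origin, well below $p_c=1/2$.

\end{abstract}

\maketitle

\section{Introduction}

In bond percolation, each bond of a lattice is kept with probability $p$
and deleted with probability $r=1-p$. The average number of connected
clusters per site, $\langle k\rangle$, plays the role of a free energy. It
is not known in closed form on the square (sq), triangular (tri), or
honeycomb (hc) lattice, although its value at the threshold $p_c$ is known
\cite{tl,zfa}. Away from the threshold one has series expansions in $p$ and
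$r$. Their radii of convergence appear to be set by singularities outside
the physical interval. For the square lattice, where $p_c=1/2$, Domb and
Pearce estimated that there is such a singularity at $p=-0.41\pm0.02$
\cite{dp}.

Chang and Shrock studied these questions on strips of infinite length and
finite width \cite{cs04,cs21}. Following their notation, we write
$[\Lambda,L_F]$, $[\Lambda,L_P]$, and $[sq,L_{sd}]$ for strips of width $L$
with free, periodic, and self-dual transverse boundary conditions. In the
last case, each site on one side is joined to a single external vertex.
They proved that $\langle k\rangle$ is a rational function of $p$ on every
strip and found this function for a number of strips with $L\le5$. In
their examples, apart from $[tri,L_P]$, the degree of the numerator exceeds
that of the denominator by one. They left open whether this persists at
larger widths. They also found poles with $|p|<p_c$, and suggested that on
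the square lattice the smallest modulus of a pole tends to about $0.41$.

To our knowledge, the only nontrivial point at which these functions have
been evaluated for arbitrary width is the physical threshold. Povolotsky
solved the case $p=1/2$ for diagonal square-lattice cylinders \cite{pov1}
and then for cylinders of any orientation, including $[sq,L_P]$ \cite{pov2}
(see also \cite{pt}). In Ref.~\cite{pov2} the answer is expressed through
the solution of a linear system, and its large-$L$ behavior is studied
numerically.

We use the abbreviations
\beq
k_L(p)\equiv\langle k\rangle_{[sq,L_P]}\ ,\qquad
p_*\equiv\frac{1-\sqrt3}{2}=-0.366025\ldots\ .
\eeq
The results of the present paper are as follows.

\begin{enumerate}

\item A sharper form of the rationality theorem (Theorem 1). For all of the
families in Ref.~\cite{cs21} except $[tri,L_P]$, and for all widths, we
prove the degree relation, find the leading coefficient, and show that the
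poles are algebraic units in both $p$ and $r$.

\item An exact identity that expresses $k_{2n}(p_*)$ through critical
percolation on the cylinder of width $n$ (Theorem 2).

\item An explicit formula for $k_{2n}(p_*)$ for every $n$, together with
its limit and leading finite-size correction (Theorem 3).

\item A proof that the limit $L\to\infty$ is singular at a distance of at
most $|p_*|<p_c$ from the origin (Theorem 4). The functions $k_L$ converge
exponentially fast near the interval $[0,1/2)$. However, they are unbounded
on every domain containing $0$ and $p_*$, and in every such domain zeros of
the Potts partition function approach $q=1$. The same holds in the $r$
plane.

\end{enumerate}

The singularity in item 4 is of the Yang--Lee type, that is, a breakdown of
uniform convergence. We do not locate the individual poles, and we do not
determine the radius of convergence of the infinite-lattice series.

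\section{Background}

For a graph $G=(V,E)$, we write the partition function of the $q$-state
Potts model as
\beq
Z(G,q,p)=\sum_{E'\subseteq E}q^{k(E')}p^{|E'|}r^{|E|-|E'|}\ ,
\label{z}
\eeq
where $k(E')$ is the number of clusters of $(V,E')$. At $q=1$, $Z=1$ and
$\partial_q\ln Z$ is the mean number of clusters. The usual temperature
variable is $v=p/(1-p)$, so negative $p$ corresponds to antiferromagnetic
coupling.

On the square lattice, the model is integrable on the curve $v^2=q$. Baxter
showed that it is also integrable on the antiferromagnetic curve
$(v+2)^2=4-q$, and he calculated the bulk free energy there \cite{baxaf}.
This curve meets $q=1$ at $p=p_*$ and $p=1-p_*$. Its continuum limit was
analyzed by Saleur and by Jacobsen and Saleur \cite{saleur,js}. With
$\sqrt q=2\cos\gamma$, they obtained the central charge
\beq
c=2-\frac{6\gamma}{\pi}\ .
\label{caf}
\eeq
Jacobsen and Saleur also observed that the Bethe equations for symmetric
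sets of roots reduce to those of an XXZ chain of half the length, with
parameter $\pi-2\gamma$. The percolation value $\gamma=\pi/3$ is the fixed
point of this map, and Theorem 2 is an exact finite-width consequence of
that coincidence. Our proof does not use the Bethe ansatz or any assumption
about which eigenvalue dominates at negative $p$.

\section{Calculational Methods}

\subsection{Transfer Matrices and Their Inverses}

We consider matrices acting on linear combinations of a finite set of
states. Let $\one$ be the row vector with all entries equal to one. If
$\one U=\one$, let $U'$ be the restriction of $U$ to the vectors whose
entries sum to zero. When $\Delta\equiv\det(1-U')\ne0$, there is a unique
vector with $U\Psi=\Psi$ and $\one\Psi=1$. For any state $\Psi_0$, it is
given by
\beq
\Psi=\Psi_0+(1-U')^{-1}(U-1)\Psi_0\ .
\label{psi}
\eeq

Our transfer matrices are products of factors $z+(1-z)Y$, where $z$ is $p$
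or $r$, and $Y$ is a map from states to states with $Y^2=Y$. As in the
inversion-relation method \cite{inv}, we use the fact that the inverse has
the same form:
\beq
[z+(1-z)Y]^{-1}=z^{-1}+(1-z^{-1})Y\ .
\label{inverse}
\eeq
We call such a product \emph{resetting} if it contains consecutive factors
whose maps $Y$ commute and have a constant map as their product. For
$0<p<1$, a resetting product defines a Markov chain that forgets its past
with positive probability at each step. The distribution of this chain
therefore converges to $\Psi$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $U$ be resetting.
(i) $\Delta$ is an integer polynomial in $p$ with leading coefficient
$\pm1$, the entries of $\Delta\Psi$ are integer polynomials, and $\Psi$ is
regular at $p=\infty$. (ii) At $p=1/2$ and at $p=p_*$, one has
$\det[1-(U')^m]\ne0$ for all $m\ge1$.}\medskip

To prove this, we note from Eq.~(\ref{inverse}) that the entries of
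$U^{-1}$ are integer polynomials in $1/p$ and $1/r$. If both variables are
set to zero, $U^{-1}$ becomes a constant map, so $(U')^{-1}$ becomes zero.
Now
\beq
\Delta=\det(-U')\,\det[1-(U')^{-1}]\ .
\eeq
The first factor has the form $\pm p^ar^b$, and the second tends to one as
$p\to\infty$. This gives the leading coefficient. The remaining claims in
(i) follow from Eq.~(\ref{psi}), applied to $U$ and to $U^{-1}$.

For (ii), the pair $(1/p,1/r)$ equals $(2,2)$ or $(-1-\sqrt3,\sqrt3-1)$.
All of these numbers lie in the proper ideal of $\mathbb Z[\sqrt3]$
generated by $1+\sqrt3$. Hence $\det[1-(U')^{-m}]$ is congruent to one
modulo this ideal, and cannot vanish.

\subsection{Loop Representation}

The cluster boundaries on $[sq,L_P]$ form loops on the medial lattice
\cite{baxbook}. (For $L=2$ the transverse bonds are double, and for $L=1$
each site has one bond running around the cylinder.) A transverse cut meets
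$N=2L$ strands. The states are the noncrossing pairings of these $N$ points
in a punctured disk. Let $e_j$, $j\in\mathbb Z_N$, be the Temperley--Lieb
generator that joins strands $j$ and $j+1$ and starts a new arc between
them. A closed loop has weight $\beta$ if it is contractible and $\alpha$
if it is not. One column of the strip is added by
\beq
U=\prod_{j\ \rm even}(p+re_j)\prod_{j\ \rm odd}(r+pe_j)\ .
\label{uloop}
\eeq
At $\alpha=\beta=1$ this is resetting, because $\prod_{j\ \rm odd}e_j$ is a
constant map. The mean numbers of contractible and noncontractible loops
per column are the rational functions
\beq
\nu_c=\one\,(\partial_\beta U)\Psi\ ,\qquad
\nu_{nc}=\one\,(\partial_\alpha U)\Psi\qquad(\alpha=\beta=1)\ .
\label{nu}
\eeq
By Lemma 1(ii), they are regular at $p_*$, and Eq.~(\ref{nu}) may be
evaluated there directly.

By Euler's relation, a subgraph $(V,E')$ of a finite cylinder has
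$2k(E')+|E'|-|V|$ boundary loops. Therefore
\beq
2L\Big[k_L(p)+p-\frac12\Big]=\nu_c+\nu_{nc}
\label{euler}
\eeq
for $0<p<1$, and hence identically in $p$. A rotation by one strand
interchanges the two products in Eq.~(\ref{uloop}), along with $p$ and $r$.
Thus $k_L(p)+p$ is invariant under $p\to1-p$, which is the duality relation
of Sykes and Essam \cite{se}.

We denote by $w_L$ the mean number, per column, of clusters that wrap
around the cylinder $[sq,L_P]$ at $p=1/2$. Each of these has two
noncontractible boundary loops, and other clusters have none. Thus
$\nu_{nc}=2w_L$ at $p=1/2$.

\subsection{Commuting Transfer Matrices}

We put $\beta=2\cos\gamma$ and attach a rapidity $\theta_j$, defined modulo
$\pi$, to each of $N$ lines. Let
\beq
R_j(u)=\frac{\sin(\gamma-u)+e_j\sin u}{\sin(\gamma+u)}\ ,\qquad
\varphi(u)=\prod_{j=1}^N\sin(u-\theta_j)\ .
\eeq
When the lines in positions $j$ and $j+1$ are interchanged, we apply $R_j$
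with argument equal to the left rapidity minus the right one. These
operators satisfy the Yang--Baxter equation and $R_j(u)R_j(-u)=1$
\cite{baxbook}. Consequently, a product of interchanges and rotations
depends only on the net displacement of each line, with windings included.
Let $S_j$ be the operator that carries line $j$ once around the cylinder to
the right, and set
\beq
S=\prod_{j\ \rm odd}S_j\prod_{j\ \rm even}S_j^{-1}\ .
\eeq

We shall need two special points of the form
$\theta_{2l-1}=\delta+l\sigma$, $\theta_{2l}=-\delta+l\sigma$:
\beq
{\rm (I)}\quad(\delta,\sigma)=\Big(\frac{\pi}{12},0\Big)\ ,\qquad\quad
{\rm (II)}\quad(\delta,\sigma)=\Big(-\frac{\pi}{24},\frac{\pi}{2}\Big)
\quad\mbox{with $L$ even}\ .
\eeq
Interchange the pairs $(j,j+1)$ with $j$ odd, then those with $j$ even, and
continue alternately. After $2L$ layers, each odd line has moved by $N$ and
each even line by $-N$, so the product is $S$. In layer $i=0,1,\ldots$, line
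$2l-1$ crosses line $2l+2i$, and the argument is $2\delta-i\sigma$. At both
points it follows that
\beq
S=\Big[\prod_{j\ \rm even}R_j(2\delta+\sigma)
\prod_{j\ \rm odd}R_j(2\delta)\Big]^L\ .
\label{sul}
\eeq
At $\gamma=\pi/3$ the two coefficients in $R_j(u)$ sum to one. The
coefficient of $e_j$ equals $1/2$, $p_*$, and $1-p_*$ for $u=\pi/6$,
$-\pi/12$, and $5\pi/12$, respectively. Hence $S=U^L$, with $p=1/2$ at point
(I) and $p=p_*$ at point (II).

Next, let $T(u)$ add a periodic row of $N$ square tiles. Tile $j$ joins its
bottom edge to its right edge, and its left edge to its top edge, with
weight $\sin(\gamma-u+\theta_j)/\sin(\gamma+u-\theta_j)$. It makes the
mirror-image connections with weight
$\sin(u-\theta_j)/\sin(\gamma+u-\theta_j)$. We use two standard properties
of this operator \cite{mpr}:
\beq
[T(u),T(u')]=0\ ,\qquad T(\pm i\infty)=(-1)^Le^{\pm3iL\gamma}\alpha\ .
\label{standard}
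\eeq
The second holds because each tile tends to $\mp ie^{\pm3i\gamma/2}$ times
a braid crossing. The row is then a closed strand that slides off the arcs
and leaves one noncontractible loop.

At $u=\theta_j$, tile $j$ has only its first form, and the other tiles are
the interchanges that take line $j$ to the right. At $u=\theta_j+\gamma$,
it has only its second form, and the other tiles are proportional to the
interchanges that take line $j$ to the left. Collecting the normalizations
gives
\beq
T(\theta_j)=S_j\ ,\qquad
T(\theta_j+\gamma)=\frac{\varphi(\theta_j-\gamma)}
{\varphi(\theta_j+2\gamma)}\,S_j^{-1}\ .
\label{ts}
\eeq

\subsection{Linear Equations for the Loop Densities}
\label{linear_section}

From now on, the rapidities lie near point (I) or (II), and all quantities
are evaluated at $\gamma=\pi/3$, $\alpha=1$ after differentiation. No
difference of two rapidities is then equal to $\pm\pi/3$ modulo $\pi$, so
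the $S_j^{\pm1}$ are regular. By Lemma 1(ii), $S$ has a unique normalized
fixed vector $\Psi$. It is continuous in the rapidities and equals the
fixed vector of $U$ at the special point. Since $T(u)$ commutes with $S$
and $\one T(u)=\one$, we have $T(u)\Psi=\Psi$. We define
\beq
g(u)=\one\,[\partial_\gamma T(u)]\Psi\ ,\qquad
h(u)=\one\,[\partial_\alpha T(u)]\Psi\ .
\eeq

We differentiate Eq.~(\ref{sul}) and place the result between $\one$ and
$\Psi$. The loop weight contributes through $d\beta/d\gamma=-\sqrt3$. The
derivative of the sum of the two coefficients in $R_j$ is $\sqrt3$ times
the coefficient of $e_j$, and these terms add up to $\sqrt3L$ in each
column. At the special points we thus have
\beq
\sum_{j=1}^N(-1)^{j+1}g(\theta_j)=\sqrt3\,L(L-\nu_c)\ ,\qquad
\sum_{j=1}^N(-1)^{j+1}h(\theta_j)=L\nu_{nc}\ .
\label{sums}
\eeq

The functions $g$ and $h$ have period $\pi$. The entries of
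$\varphi(u+\gamma)T(u)$ are trigonometric polynomials and
$\one T\Psi=1$, so $\varphi(u+\pi/3)g(u)$ and $\varphi(u+\pi/3)h(u)$ are
entire. For distinct rapidities, the only singularities of $g$ and $h$ are
therefore simple poles at $u=\theta_j-\pi/3$. Equation (\ref{standard})
gives finite limits at $\pm i\infty$, with
\beq
g(i\infty)+g(-i\infty)=0\ ,\qquad h(i\infty)+h(-i\infty)=2\ .
\label{limits}
\eeq
Differentiating the product of the two relations (\ref{ts}), and using
$\one\,\partial_uT=0$, we obtain
\beq
g(\theta_j)+g\Big(\theta_j+\frac\pi3\Big)
=-3\,\frac{\varphi'(\theta_j-\pi/3)}{\varphi(\theta_j-\pi/3)}\ ,\qquad
h(\theta_j)+h\Big(\theta_j+\frac\pi3\Big)=0\ .
\label{linear}
\eeq

For even $L$, we call the rapidities \emph{staggered} if
$\theta_{j+2}=\theta_j+\pi/2$ whenever $j\equiv1,2\pmod 4$. Point (II) is
staggered.

\medskip\noindent\textbf{Lemma 2.} \emph{For generic rapidities, and also
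for generic staggered rapidities, $g$ and $h$ are determined by their
periodicity, their allowed poles, and Eqs.~(\ref{limits}) and
(\ref{linear}).}\medskip

Indeed, the difference of two solutions has the form
$\sum_lc_l\cot(u-\theta_l+\pi/3)$, with $\sum_lM_{jl}c_l=0$ and
\beq
M_{jl}=\cot(\theta_j-\theta_l+\pi/3)+\cot(\theta_j-\theta_l-\pi/3)\ .
\eeq
Since $\det M$ is meromorphic, it suffices to show that it is not
identically zero in either family. Let
$\theta_{2l-1}-\theta_{2l}\to\pi/3$ for every $l$, while all other
differences stay away from $\pm\pi/3$. This is possible in both families.
The entries $M_{2l-1,2l}=-M_{2l,2l-1}$ diverge and the others remain
bounded, so $M$ becomes invertible.

\section{Some General Properties}

We first strengthen the rationality theorem of Ref.~\cite{cs21}.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\Lambda_s$ be a strip of
any width of type $[sq,L_F]$, $[sq,L_P]$, $[sq,L_{sd}]$, $[hc,L_F]$,
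$[hc,L_P]$, or $[tri,L_F]$. Write
$\langle k\rangle_{\Lambda_s}=N_{\Lambda_s}/D_{\Lambda_s}$ in lowest terms,
with $D_{\Lambda_s}$ monic. Then}
\beq
\langle k\rangle_{\Lambda_s}=-p+O(1)\quad(p\to\infty)\ ,\qquad
\deg N_{\Lambda_s}=\deg D_{\Lambda_s}+1\ .
\label{degree}
\eeq
\emph{Moreover, $D_{\Lambda_s}$ has integer coefficients and equals $\pm1$
at $p=0$ and at $p=1$. Thus, at every pole, both $p$ and $1-p$ are
algebraic units.}\medskip

For the proof we use the connectivity basis \cite{bn}. A state is a
partition of the $L$ sites at the growing end of the strip, together with
the external vertex if there is one. Let $J_{ij}$ merge the blocks of $i$
and $j$, and let $X_i$ make $i$ a singleton. A bond between two current
sites is added by $r+pJ_{ij}$. Site $i$ is advanced along a longitudinal
bond by $p+rX_i$. A cluster is completed precisely when this longitudinal
bond is vacant and $i$ was a singleton.

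The transfer matrix $U$ for one period of the strip is a product of these
factors. The number $n_0$ of factors of the second kind is the number of
sites per period. On the square lattice, and on the honeycomb lattice drawn
as a brick wall, all sites are advanced consecutively, and $\prod_iX_i$ is a
constant map. On $[tri,L_F]$, a diagonal bond is inserted between the
advances of $i$ and $i+1$. The period then ends with the transverse bonds,
for which $\prod_iJ_{i,i+1}$ is a constant map. In all cases $U$ is
resetting, and
\beq
n_0\langle k\rangle_{\Lambda_s}=(1-p)\sum_{a=1}^{n_0}\sigma_a\Psi_a\ .
\label{kcount}
\eeq
Here $\Psi_a$ is the stationary vector just before the $a$th advance, and
the row vector $\sigma_a$ is the indicator that the site being advanced is
a singleton.

We may obtain $\Psi_a$ by starting from $\Psi$ at the end of the period and
applying inverse factors. By Lemma 1(i) and Eq.~(\ref{inverse}), all of the
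intermediate vectors stay bounded as $p\to\infty$, and their entries sum to
one. The last factor applied is $X_i+O(1/p)$, and $\sigma_aX_i=\one$. Hence
$\sigma_a\Psi_a=1+O(1/p)$, which proves Eq.~(\ref{degree}).

By Eq.~(\ref{kcount}) and Lemma 1(i), $D_{\Lambda_s}$ divides $\Delta$. As
$\Delta$ has leading coefficient $\pm1$, Gauss's lemma shows that both
$D_{\Lambda_s}$ and the quotient have integer coefficients. At $p=0$ and
$p=1$, $U$ is a constant map, so $\Delta=1$. This completes the proof.

The strips $[tri,L_P]$ must be excluded, since the expressions in
Ref.~\cite{cs21} show that Eq.~(\ref{degree}) fails for them.

\section{Periodic Strips of the Square Lattice}

\subsection{Relation Between Widths $2n$ and $n$}

\noindent\textbf{Theorem 2.} \emph{For every $n\ge1$ and for
$p=(1\pm\sqrt3)/2$,}
\beq
k_{2n}(p)=\frac32-p-k_n(1/2)+\frac{3w_n}{2n}\ .
\label{halving}
\eeq

By duality it suffices to treat $p=p_*$. We take $4n$ generic staggered
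rapidities near point (II), and define
\beq
\hat\theta_{2l-1}=-2\theta_{4l-3}\ ,\qquad
\hat\theta_{2l}=-2\theta_{4l-2}\qquad(1\le l\le n)\ .
\eeq
Modulo $\pi$, these $2n$ rapidities lie near point (I) for width $n$. We
mark the quantities of this smaller system with a hat. Since
$\sin u\,\sin(u-\pi/2)=\frac12\sin(-2u)$, the function $\varphi(u)$ is a
constant multiple of $\hat\varphi(-2u)$. The map $u\mapsto-2u$ turns a shift
by $\pi/3$ into a shift by $-2\pi/3$, which is again $\pi/3$ modulo $\pi$.
It follows that $-2\hat g(-2u)$ and $\hat h(-2u)$ have only the allowed
poles and satisfy Eqs.~(\ref{limits}) and (\ref{linear}). By Lemma 2,
\beq
g(u)=-2\hat g(-2u)\ ,\qquad h(u)=\hat h(-2u)\ .
\eeq

We insert this in the sums in Eq.~(\ref{sums}). Each $\hat\theta_j$ occurs
twice, with the sign that it has in the smaller system. The sums are
continuous in the rapidities, so we may pass to point (II), with the result
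\beq
2n-\nu_c=-2(n-\hat\nu_c)\ ,\qquad \nu_{nc}=\hat\nu_{nc}=2w_n\ .
\label{nuhalf}
\eeq
Equation (\ref{halving}) follows on using Eq.~(\ref{euler}) for both
systems.

\subsection{Explicit Solution and Finite-Size Correction}

Let $Q_n(x)$ be a nonzero real polynomial of degree at most $n$ such that
\beq
(1-\sqrt3\,x+x^2)^n\,Q_n(x)\quad\mbox{has no terms}\quad
x^2,x^5,\ldots,x^{3n-1}\ .
\label{qdef}
\eeq
These are $n$ linear conditions on $n+1$ coefficients. We show in the
appendix that $Q_n$ is unique up to normalization, has degree exactly $n$,
and satisfies $Q_n(0)\ne0$. With $\zeta=e^{i\pi/6}$, we define
\beq
a_n=\frac{\zeta Q_n'(\zeta)}{Q_n(\zeta)}-\frac n2\ ,\qquad
\chi_n=\frac{(n+1)\pi}{3}+\arg\frac{Q_n(-i)}{Q_n(\zeta)}\pmod\pi\ .
\eeq

\noindent\textbf{Theorem 3.} \emph{For every $n\ge1$, one has
$w_n=\sqrt3\cot\chi_n$ and}
\beq
k_{2n}(p_*)=1-p_*+\frac{4\sqrt3\,\im a_n+w_n(1+4\,\re a_n)}{2n}\ .
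\label{explicit}
\eeq
\emph{As $L\to\infty$ through even values,}
\beq
k_L(p_*)=\frac72-\sqrt3+\frac{\sqrt3}{6L^2}+o(L^{-2})\ .
\label{fss}
\eeq

We prove this by solving Eq.~(\ref{linear}) for width $n$ near point (I).
The construction from two polynomial solutions of a three-term relation is
that of Fridkin, Stroganov, and Zagier \cite{fsz}. Povolotsky applied it to
the loop densities at $p=1/2$ \cite{pov1,pov2}. We verify it directly, in
the form needed here.

Let $x=e^{2iu}$, $x_j=e^{2i\theta_j}$, $\omega=e^{2\pi i/3}$, and
$P(x)=\prod_{j=1}^{2n}(x-x_j)$. For any function $f$, write
$f_l(x)=f(\omega^lx)$ for $l=0,1,2$. Choose polynomials $A$ and $B$ of degree
$n$ such that $PA$ has no exponents congruent to $2$ modulo $3$, and $PB$
has none congruent to $1$. At point (I),
\beq
P=(1-\sqrt3\,x+x^2)^n\ ,\qquad A=Q_n(x)\ ,\qquad B=x^nQ_n(1/x)\ .
\label{pointone}
\eeq
The linear conditions have full rank there, so $A$ and $B$ can be chosen to
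vary continuously nearby.

The functions $F=xPA$ and $H=x^{-1}PB$ have no exponents divisible by three.
Thus $F_0+F_1+F_2=H_0+H_1+H_2=0$, and
\beq
W\equiv F_0H_1-F_1H_0=F_1H_2-F_2H_1=F_2H_0-F_0H_2\ .
\eeq
This is a polynomial of degree at most $6n$ with $W(0)\ne0$. It is divisible
by the pairwise coprime polynomials $P_0$, $P_1$, and $P_2$. Hence
$W=CP_0P_1P_2$ with a constant $C\ne0$. We define $m$, $a$, $b$, and
$\lambda$ by
\beq
m=\frac{F_2H_0}{W}=\frac{\omega^2A_2B_0}{CP_1}\ ,\qquad
m-1=\frac{F_0H_2}{W}=\frac{\omega^{-2}A_0B_2}{CP_1}\ ,
\label{m}
\eeq
\beq
a=\frac{xA'}{A}-\frac n2\ ,\qquad b=\frac{xB'}{B}-\frac n2\ ,\qquad
\lambda=\frac{xP'}{P}-n\ .
\eeq
We claim that, as functions of $x$,
\beq
h=2\sqrt3\,i\Big(m-\frac12\Big)\ ,\qquad g=6i\,[(m-1)a-mb]\ .
\label{solution}
\eeq

Take the rapidities to be generic. By Eq.~(\ref{m}), the poles of $a$ and
$b$ cancel, leaving only simple poles at the zeros of $P_1$. At $x=0$ and
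$x=\infty$ we have $m/(m-1)=\omega$, which gives $h=1$. At these two points
$a=b=\mp n/2$, which gives $g=\pm3in$. This verifies Eq.~(\ref{limits}).
Next, $m_0+m_1-1=-F_0H_0/W$ vanishes at each $x_j$, which is the equation for
$h$ in (\ref{linear}). Finally, $m_1$ and $m_1-1$ have the same derivative.
Computing it from the two forms in Eq.~(\ref{m}) gives
\beq
m_1(a_0+b_1)+(1-m_1)(a_1+b_0)=\lambda_2\ .
\eeq
At $x_j$, where $m_0=1-m_1$, this states that $g_0+g_1=-6i\lambda_2$. Since
$\varphi'/\varphi=2i\lambda$, this is the equation for $g$ in
(\ref{linear}). Lemma 2 now proves Eq.~(\ref{solution}).

We pass to point (I) by continuity. There $B=x^n\bar A$ on the unit circle,
so $b=-\bar a$ on this circle. Neither $A(\zeta)$ nor
$A(\omega^2\zeta)=A(-i)$ is zero. Otherwise $B$ would vanish at the same
point, and $W$ would have a zero of order greater than $n$ at $\zeta$.
Equations (\ref{pointone}) and (\ref{m}) give $m/(m-1)=e^{2i\chi_n}$ at
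$x=\zeta$. They also give $m(\omega/x)=m(x)$, which together with
$m_0+m_1=1$ at $x=\bar\zeta$ implies $m(\bar\zeta)=1-m(\zeta)$. Hence
\beq
h(\zeta)=-h(\bar\zeta)=\sqrt3\cot\chi_n\ ,\qquad
g(\zeta)=-g(\bar\zeta)=6\,\im a_n+2\sqrt3\,h(\zeta)\,\re a_n\ .
\eeq
For width $n$ at $p=1/2$, Eq.~(\ref{sums}) therefore yields
\beq
w_n=\sqrt3\cot\chi_n\ ,\qquad
n-\hat\nu_c=4\sqrt3\,\im a_n+4w_n\,\re a_n\ .
\label{ferro}
\eeq
With Eqs.~(\ref{nuhalf}) and (\ref{euler}), this proves
Eq.~(\ref{explicit}).

In the appendix we establish the estimates
\beq
\im a_n=\frac{2\sqrt3-3}{4}\,n+\frac{1}{48n}+o(n^{-1})\ ,\quad
\re a_n=-\frac14+O(n^{-1})\ ,\quad
w_n=\frac{\sqrt3}{6n}+o(n^{-1})\ .
\label{estimates}
\eeq
Substituting them in Eq.~(\ref{explicit}), with $L=2n$, gives
Eq.~(\ref{fss}).

\subsection{Singularity of the Infinite-Width Limit}

\noindent\textbf{Theorem 4.} \emph{(a) Each interval $[0,p_0]$ with
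$p_0<1/2$ has a complex neighborhood on which the $k_L$ are uniformly
bounded and converge exponentially fast in $L$.}

\emph{(b) Let $\Omega$ be any connected open set containing $0$ and $p_*$.
Then, counting the value at a pole as infinite,}
\beq
\sup_{p\in\Omega}|k_L(p)|\to\infty\qquad
\mbox{\emph{as $L\to\infty$ through even values.}}
\label{unbounded}
\eeq

\emph{(c) For such an $\Omega$ and any $\epsilon>0$, every sufficiently
large even $L$ has the following property. For all sufficiently long
cylinders $G$ of width $L$, $Z(G,q,p)$ has a zero with $|q-1|<\epsilon$ and
$p\in\Omega$.}

\emph{Parts (a)--(c) also hold with the interval and $\Omega$ taken in the
$r$ plane.}\medskip

Part (a) is a version of Kesten's analyticity argument \cite{kesten}, which
we include for comparison with part (b). If $\mathcal C$ is the cluster of a
fixed site, then
\beq
k_L(p)=\sum_{j\ge1}\frac1j\,\mathrm{Prob}_{L,p}(|\mathcal C|=j)\ .
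\label{animal}
\eeq
Exploring $\mathcal C$ bond by bond and lifting the exploration to the plane
shows that its size is stochastically dominated by that of the planar
cluster \cite{bs}. The latter has an exponential tail, uniformly for
$0\le p\le p_1$, for any $p_1<1/2$ \cite{kesten,grimmett}. A cluster of $j$
sites involves at most $4j$ bonds. For complex $p$, the modulus of the $j$th
term is thus at most $(|p|+|r|)^{4j}$ times its value at the real
probability $|p|/(|p|+|r|)$. Hence the series converges absolutely and
uniformly near $[0,p_0]$, with a bound independent of $L$.

The $j$th term in Eq.~(\ref{animal}) is $O(p^{j-1})$, and it is the same for
all $L>j$. Thus $k_L-k_{L'}=O(p^{L-1})$ for $L'>L$. Suppose that $|k_L|$ and
$|k_{L'}|$ are at most $K$ on a bounded, simply connected domain containing
$0$. Let $\eta$ map this domain conformally onto the unit disk, with
$\eta(0)=0$. The Schwarz lemma gives
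\beq
|k_L(p)-k_{L'}(p)|\le2K\,|\eta(p)|^{L-1}\ .
\label{schwarz}
\eeq
This proves (a), on a slightly smaller neighborhood.

For (b) and (c), we may shrink $\Omega$ so that it is bounded and simply
connected. If Eq.~(\ref{unbounded}) were false, infinitely many $k_L$ with
even $L$ would share a bound $K$ on $\Omega$. Set $p=p_*$ in
Eq.~(\ref{schwarz}) and let $L'\to\infty$ along this sequence. We would find
that $k_L(p_*)-(7/2-\sqrt3)$ is exponentially small along the sequence,
which contradicts Eq.~(\ref{fss}).

For (c), take $\epsilon<1$ and fix $L$. Suppose that there are arbitrarily
long cylinders for which $Z$ has no such zero. For these,
$f=|V|^{-1}\ln Z$ is analytic for $|q-1|<\epsilon$ and $p\in\Omega$, and
vanishes at $q=1$. By Eq.~(\ref{z}),
\beq
\re f\le K_0\equiv\ln2+2\sup_{p\in\Omega}\ln(|p|+|r|)\ .
\eeq
The Borel--Carath\'eodory inequality gives
$|\partial_qf|_{q=1}\le2K_0/\epsilon$. These derivatives converge to $k_L$
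on $[0,1]$ as the length grows. By Vitali's theorem,
$|k_L|\le2K_0/\epsilon$ throughout $\Omega$. Part (b) excludes this for
large even $L$.

Finally, duality transfers (a) and (b) to the $r$ plane, and the deduction
of (c) from (b) is unchanged.

\section{Comparative Discussion}

The first few cases of Eq.~(\ref{qdef}) can be solved by hand:
\begin{align}
Q_1&=\sqrt3+x\ ,\qquad Q_2=11+10\sqrt3\,x+5x^2\ ,\nonumber\\
Q_3&=57+89\sqrt3\,x+117x^2+13\sqrt3\,x^3\ ,\nonumber\\
Q_4&=3889+8764\sqrt3\,x+19610x^2+5572\sqrt3\,x^3+1393x^4\ .
\end{align}
The resulting values are listed in Table \ref{value_table}. The entries for
$L=2$ and $L=4$ agree, to the digits shown, with the rational functions of
Ref.~\cite{cs21} evaluated at $p_*$. The other two widths are beyond those
treated there.

\begin{table}[h]
\caption{Values from Eq.~(\ref{halving}) for $L=2n$. The values of
$k_n(1/2)$ are those of Ref.~\cite{cs21}. By Theorem 3, the last column
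tends to $\sqrt3/6=0.2887$.}
\label{value_table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
$L$ & $k_n(1/2)$ & $w_n$ & $k_L(p_*)+p_*$ & $k_L(p_*)$ &
$L^2[k_L(p_*)-\frac72+\sqrt3\,]$\\ \hline
2 & 1/2 & 1/3 & 3/2 & 1.866025 & 0.3923\\
4 & 1/5 & 9/55 & 313/220 & 1.788753 & 0.3329\\
6 & 11/78 & 229/2223 & 6271/4446 & 1.776507 & 0.3081\\
8 & 677/5572 & 405855/5417377 & 60960383/43339016 & 1.772619 & 0.2989\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

At a conformally invariant point, the coefficient of $L^{-2}$ in $k_L$ is
expected to be $(\pi/6)\,dc/dq$ at $q=1$ \cite{kz}. For the central charge
(\ref{caf}), this is $\sqrt3/6$. Theorem 3 thus confirms rigorously, to
first order in $q-1$, the finite-size term predicted by
Refs.~\cite{saleur,js}. As a further check, Eqs.~(\ref{ferro}) and
(\ref{estimates}) reproduce at $p=1/2$ the known limit $(3\sqrt3-5)/2$
\cite{zfa} and the coefficient $5\sqrt3/24$ of Kleban and Ziff \cite{kz}.

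Theorem 4 also constrains the series expansions. Write
$k_L(p)=\sum_jc_j(L)p^j$. Then
\beq
\limsup_{j\to\infty}\Big(\sup_L|c_j(L)|\Big)^{1/j}\ \ge\
\frac1{|p_*|}=1+\sqrt3\ >\ \frac1{p_c}\ ,
\eeq
since otherwise the $k_L$ would be uniformly bounded on a disk containing
$p_*$. In particular, the $k_L$ do not converge uniformly on compact subsets
of the disk $|p|<0.41$ suggested by Refs.~\cite{dp,cs21}.

For $L=2,3,4,5$, the smallest pole moduli found in Ref.~\cite{cs21} are
$0.618$, $0.478$, $0.424$, and $0.409$. We conjecture that they tend to
$|p_*|$ rather than to $0.41$, and that $p_*$ is the singularity seen by
Domb and Pearce. Theorem 4 does not prove this, because a sequence of
rational functions can be unbounded on a domain without having poles there.

\section{Conclusions}

We have extended the exact theory of average cluster numbers on lattice
strips to arbitrary width in two ways. First, inversion of the transfer
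matrix proves the degree relation observed by Chang and Shrock for six of
their seven families of strips, and shows that the poles are algebraic
units. Second, on square-lattice cylinders of even width, the cluster number
is exactly solvable at $p=(1\pm\sqrt3)/2$, where it is determined by
critical percolation at half the width. Its finite-size correction there is
a power law, which forces the infinite-width limit to be singular closer to
the origin than $p_c$. The limiting position of the nearest pole remains
open, as does the different degree relation observed in Ref.~\cite{cs21} for
$[tri,L_P]$.

\appendix

\section{Properties of the Polynomials $Q_n$}

Here we prove the nondegeneracy of $Q_n$ and the estimates
(\ref{estimates}). We convert the three-term relation to an integral
equation with kernel $1/(s+t)$. Kernels of this type were related to
functional equations by Tracy and Widom \cite{tw}.

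Let $Q$ be any solution of Eq.~(\ref{qdef}), and let $F=xPQ$ with $P$ as in
Eq.~(\ref{pointone}). On the $s$ plane cut along the negative axis, put
$x=s^{2/3}$ and
\beq
\Phi(s)=\frac{F(x)}{s^{1/2}(s^2-\sqrt2\,s+1)^n}\ ,\qquad
\rho(t)=\frac{t^2-\sqrt2\,t+1}{t^2+\sqrt2\,t+1}\ .
\label{phidef}
\eeq
The zeros $s=e^{\pm i\pi/4}$ of the denominator correspond to
$x=\zeta^{\pm1}$, so $\Phi$ is analytic in the cut plane. The polynomial $F$
contains only powers $x^j$ with $1\le j\le3n+1$ and $3\nmid j$. Hence
$\Phi=O(|s|^{1/6})$ at both $0$ and $\infty$. For $t>0$, the relation
$F_0+F_1+F_2=0$ becomes
\beq
\Phi(-t+i0)-\Phi(-t-i0)=i\rho(t)^n\Phi(t)\ .
\label{jump}
\eeq
We have $0<\rho(t)=\rho(1/t)<1$, and $\rho(t)\le e^{-\sqrt2\,t}$ for $t\le1$.
By Hilbert's inequality, the operator
\beq
(\mathcal Hf)(s)=\frac1{2\pi}\int_0^\infty\frac{f(t)\,dt}{t+s}
\eeq
has norm $1/2$ on $L^2(0,\infty)$.

If $\deg Q<n$, then $\Phi=O(|s|^{-7/6})$ at infinity. Thus $\Phi$ is square
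integrable, and Cauchy's formula with Eq.~(\ref{jump}) gives
$\Phi=-\mathcal H(\rho^n\Phi)$. This forces $\Phi=0$. If $Q(0)=0$, then
$\Phi=O(|s|^{5/6})$ at the origin. In that case $f=\Phi/s$ is square
integrable and satisfies $f=\mathcal H(\rho^nf)$, so again $\Phi=0$. Every
nonzero solution therefore has degree $n$ and $Q(0)\ne0$, and the space of
solutions is one-dimensional.

For $Q=Q_n$, we apply Cauchy's formula to $[\Phi(s)-\Phi(1)]/(s-1)$ and
obtain
\beq
\Phi(s)=\Phi(1)+\frac{s-1}{2\pi}\int_0^\infty
\frac{\rho(t)^n\,\Phi(t)\,dt}{(1+t)(t+s)}\ .
\label{integral}
\eeq
We use the norm $\|f\|^2=\int_0^\infty|f(t)|^2(1+t)^{-2}dt$, which is finite
for $\Phi$ and invariant under $t\to1/t$. Since $|s-1|\le s+1$ for $s>0$,
Eq.~(\ref{integral}) implies $\|\Phi-\Phi(1)\|\le\frac12\|\rho^n\Phi\|$.
Hence $\Phi(1)\ne0$, and we normalize $Q_n$ by $\Phi(1)=1$. It follows that
\beq
\|\Phi-1\|\le\|\rho^n\|=O(n^{-1/2})\ ,\qquad
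\int_0^\infty\frac{\rho^n|\Phi|\,dt}{(1+t)^2}=O(n^{-1})\ ,
\label{apriori}
\eeq
where the second bound uses the Cauchy--Schwarz inequality.

Let $\tau=2\sqrt2\,n$. For $0<y<\tau$ define
$f_n^-(y)=\Phi(y/\tau)-1$ and $f_n^+(y)=\Phi(\tau/y)-1$, and set both to
zero for $y\ge\tau$. By Eq.~(\ref{apriori}), these functions are bounded in
$L^2(0,\infty)$. On $y<\tau$, the function $\rho(y/\tau)^n$ tends to
$e^{-y}$ and is dominated by $e^{-y/2}$.

In Eq.~(\ref{integral}), set $s=y/\tau$ with $y>0$ fixed. The range $t>1$
contributes $O(1/n)$. After rescaling, the range $t<1$ gives the integral of
$1+f_n^-$ against a kernel that converges in both $L^1$ and $L^2$. Along any
weakly convergent subsequence, $f_n^-$ therefore also converges pointwise,
and the two limits agree. The same argument applies to $f_n^+$ after the
substitution $(s,t)\to(1/s,1/t)$, which reverses the sign of the integral.
The limits satisfy
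\beq
f^\pm=\pm\mathcal H\big[e^{-y}(1+f^\pm)\big]\ .
\label{limit}
\eeq
Each of these equations has a unique solution in $L^2$, so the full
sequences converge weakly.

The solutions are given by a known Stieltjes representation of Bessel
functions \cite{boyd}. Let $B_\mu(y)=(y/\pi)^{1/2}e^{y/2}K_\mu(y/2)$ with
$0<\mu<1$. This function is $O(y^{1/2-\mu})$ at the origin and equals
$1+(\mu^2-\frac14)/y+O(y^{-2})$ at infinity. The identity
$K_\mu(e^{i\pi}z)+K_\mu(e^{-i\pi}z)=2\cos(\pi\mu)K_\mu(z)$ and Cauchy's
formula give
\beq
B_\mu=1-2\cos(\pi\mu)\,\mathcal H(e^{-y}B_\mu)\ .
\eeq
Thus $1+f^-=B_{1/3}$ and $1+f^+=B_{2/3}$. Comparing the coefficients of
$1/y$ in Eq.~(\ref{limit}), we find
\beq
\frac1{2\pi}\int_0^\infty e^{-y}(1+f^-)\,dy=\frac5{36}\ ,\qquad
\frac1{2\pi}\int_0^\infty e^{-y}(1+f^+)\,dy=\frac7{36}\ .
\eeq
We now keep $s$ fixed in Eq.~(\ref{integral}) and rescale the two ranges of
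integration in the same way. Weak convergence gives
\beq
\Phi(s)=1+\frac{s-1}{\tau}\Big(\frac{5}{36s}+\frac7{36}\Big)+o(n^{-1})
=1+\frac{7s-2-5s^{-1}}{72\sqrt2\,n}+o(n^{-1})\ .
\label{outer}
\eeq
By Eq.~(\ref{apriori}), $n(\Phi-1)$ is locally bounded in the cut plane.
The expansion is therefore locally uniform and may be differentiated.

With $x=e^{2iu}$ and $s=e^{3iu}$, Eq.~(\ref{phidef}) reads
\beq
e^{-inu}Q_n(x)=e^{-iu/2}\,\mathcal E(u)^n\,\Phi(s)\ ,\qquad
\mathcal E(u)=\frac{2\cos3u-\sqrt2}{2\cos2u-\sqrt3}\ .
\eeq
The function $\mathcal E$ is positive for real $|u|<\pi/3$, and
$\mathcal E'/\mathcal E=\frac32-\sqrt3$ at $u=\pi/12$. The points $x=\zeta$
and $x=-i$ correspond to $u=\pi/12$ and $u=-\pi/4$. Hence
\begin{align}
a_n&=-\frac14+\frac{2\sqrt3-3}{4}\,in
+\frac32\,\frac{s\Phi'(s)}{\Phi(s)}\Big|_{s=e^{i\pi/4}}\ ,\\
\chi_n&=\frac\pi2+\arg\Phi(e^{-3\pi i/4})-\arg\Phi(e^{i\pi/4})\ .
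\end{align}
By Eq.~(\ref{outer}), the last term in $a_n$ is
$1/(8n)+i/(48n)+o(1/n)$, and $\chi_n=\pi/2-1/(6n)+o(1/n)$. Since
$w_n=\sqrt3\cot\chi_n$, this proves Eq.~(\ref{estimates}).

\end{document}
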